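\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\EE{\mathbb{E}}
\def\ind{\mathbf{1}}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\Var}{Var}

\title[Persistence rate of the minority species]{Persistence rate of the minority species for two-type annihilating random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Annihilating random walks; persistence; moving traps; random scenery; parabolic capacity}

\begin{abstract}
We consider the reaction $A+B\to\emptyset$ on $\mathbb Z^d$ with unequal initial densities and arbitrary positive jump rates. We identify the exact asymptotics of the logarithm of the minority density for $d\ge2$, and its order for $d=1$. This proves the conjectured extension of the Bramson--Lebowitz bounds for the minority species to unequal jump rates. For $d\ge 2$ it also sharpens these bounds when the rates are equal.
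\end{abstract}

\maketitle

\section{Introduction and main results}

Two-type annihilating systems go back to Ovchinnikov and Zeldovich \cite{OZ} and to Toussaint and Wilczek \cite{TW}, as models of the irreversible reaction $A+B\to\emptyset$. Let $\xi=(\xi_x)_{x\in\ZZ^d}$ be i.i.d.\ integer-valued random variables. At time $0$, the site $x$ holds $\xi_x^+$ particles of type $A$ and $\xi_x^-$ particles of type $B$. The particles perform independent continuous-time simple random walks, with total jump rate $\alpha>0$ for type $A$ and $\beta>0$ for type $B$. A particle that jumps to a site occupied by the other type dies, together with one particle of that type. Let $\eta_t(x)$ be the number of $A$-particles minus the number of $B$-particles at $x$ at time $t$. The density of $A$-particles is
\[
\rho(t):=\EE[\eta_t^+(0)].
\]

Throughout the paper, $A$ is the minority species. More precisely, we assume that
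\begin{equation}\label{hyp}
\delta:=-\EE[\xi_0]>0,\qquad q:=\PP[\xi_0>0]>0,\qquad \EE[e^{\theta|\xi_0|}]<\infty\ \text{ for some }\theta>0.
\end{equation}
There are two classical examples, each with parameters $0<r_A<r_B$ and with $\delta=r_B-r_A$. In the \emph{Poisson case}, $\xi_0$ is the difference of independent Poisson variables with means $r_A$ and $r_B$. In the \emph{Bernoulli case}, $\xi_0=1$ with probability $r_A$ and $\xi_0=-1$ with probability $r_B=1-r_A$. Set
\[
g(T):=\begin{cases}\sqrt T,&d=1,\\ T/\log T,&d=2,\\ T,&d\ge3,\end{cases}
\qquad\qquad
\phi:=\begin{cases}\delta^2/r_B,&d=1,\\ \delta,&d\ge2.\end{cases}
\]
In the Poisson case with $\alpha=\beta$, Bramson and Lebowitz \cite{BL} proved that, for large $T$,
\begin{equation}\label{eq:BL}
c\,\phi\, g(T)\le-\log\rho(T)\le C\,\phi\, g(T),
\end{equation}
with positive constants $c,C$ that do not depend on $r_A,r_B$. Two questions arise. The first is whether \eqref{eq:BL} holds for $\alpha\ne\beta$, as has been conjectured (see the introduction of \cite{JJLS}). The second is to find the exact constant.

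The answer involves a simpler model. Let $\Pi(T)$ be the probability that a simple random walk of rate $\alpha$ avoids, during $[0,T]$, a Poisson system of independent walks of rate $\beta$ and density $\delta$. For $d\ge3$, let $\gamma_d$ be the probability that simple random walk never returns to its starting point. Drewitz, G\"artner, Ram\'irez and Sun \cite[Theorem 1.1]{DGRS} proved, after the physics papers \cite{BB,MOBC}, that for $d\ge2$
\begin{equation}\label{trap}
\lambda:=\lim_{T\to\infty}\frac{-\log\Pi(T)}{g(T)}\quad\text{exists, and}\quad
\begin{cases}\lambda=\pi\beta\delta,&d=2,\\ \gamma_d\beta\delta\le\lambda\le\gamma_d(\alpha+\beta)\delta,&d\ge3.\end{cases}
\end{equation}
(The last inequality is Jensen's inequality applied to \eqref{Pi} below.) Our main result is that annihilation has exactly the decay rate of this trapping problem.

\begin{thm}\label{thm:main}
Let $d\ge2$ and $\alpha,\beta>0$, and assume \eqref{hyp}. Then
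\[
\lim_{T\to\infty}\frac{-\log\rho(T)}{g(T)}=\lambda .
\]
In particular the limit depends on the law of $\xi_0$ only through its mean, and for $d=2$
\[
\rho(T)=\exp\Big(-(\pi\beta\delta+o(1))\frac T{\log T}\Big).
\]
\end{thm}

To our knowledge, the existence of the limit is new even for $\alpha=\beta$. For $\alpha\ne\beta$ the couplings of \cite{BL} are not available. Cabezas, Rolla and Sidoravicius \cite{CRS} studied site recurrence for general rates. Johnson, Junge, Lyu and Sivakoff \cite{JJLS} gave lower bounds on $\int_0^\infty\rho(t)\,dt$ for $d\le 3$, and noted that even the finiteness of this integral was open for $d\ge2$ and $\beta<\alpha$. The case $\beta=0$, known as the parking model, has a slower decay, see \cite{DLS,BP}.

We turn to the line.

\begin{thm}\label{thm:line}
Let $d=1$ and $\alpha,\beta>0$, and assume \eqref{hyp}. Then $-T^{-1/2}\log\rho(T)$ stays between two positive constants for large $T$. In the Poisson and Bernoulli cases, \eqref{eq:BL} holds with constants that depend only on $\alpha$ and $\beta$.
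\end{thm}

Together with \eqref{trap}, the two theorems establish \eqref{eq:BL} in every dimension for all positive rates. In particular $\int_0^\infty\rho(t)\,dt<\infty$. We do not identify a limiting constant for $d=1$. It cannot in general be the trapping constant, which is linear in $\delta$.

Our argument has some resemblance to that used by Guillotin-Plantard and P\`ene \cite{GP} for the persistence of random walk in random scenery. They freeze the walk, so that their process becomes a weighted sum of the scenery. They compare the persistence event with an exponential functional, which is evaluated by time reversal, an idea due to Molchan \cite{Mol}. Finally they pay for an initial window $[0,a_T]$ with a correlation inequality.

Here the walk is the path of one $A$-particle, the scenery is the configuration at an early time, and the weights are hitting probabilities in place of local times. Our functionals differ from Molchan's. The main difficulty is that other $A$-particles may protect the chosen one by killing the $B$-particles that would have met it. Their effect is an exponential functional whose weights involve both jump rates. Time reversal bounds these weights in terms of $\beta$ alone, and the effect turns out to be negligible.

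Section \ref{sec:prelim} collects estimates on the particle system and on hitting probabilities. The two theorems are proved in Section \ref{sec:proof}.

\section{Preliminary results}\label{sec:prelim}

We write $X$ and $Y$ for simple random walks of rates $\alpha$ and $\beta$, and we set $D:=\max(\alpha,\beta)$. For functions on $\ZZ^d$ we use the notation
\[
f(Q)=\sum_{x\in Q}f(x),\qquad \langle f,f'\rangle=\sum_xf(x)f'(x),\qquad \|\nabla f\|_1=\sum_{x\sim y}|f(x)-f(y)|.
\]
The walk of rate one has generator $\Delta$ and kernel $p_t$. Besides the local limit theorem, we use the standard bounds
\begin{equation}\label{heat}
\|p_t\|_\infty\le Ct^{-d/2},\qquad \|\nabla p_t\|_1\le Ct^{-1/2}.
\end{equation}
The Efron--Stein and bounded differences inequalities can be found in \cite{BLM}.

By \eqref{hyp}, we can fix $\theta_0\in(0,1]$ and $v\ge\EE|\xi_0|$ such that $\EE[e^{\theta(\xi_0+\delta)}]\le e^{v\theta^2}$ for $|\theta|\le\theta_0$. In the Poisson and Bernoulli cases we take $\theta_0=1$ and $v=r_A+r_B$. If $\psi$ is a function of $n$ of the $\xi_x$ which is $w$-Lipschitz in each of them, with $w\le\theta_0$, then
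\begin{equation}\label{lip}
\EE[e^{\psi-\EE\psi}]\le e^{2vw^2n}.
\end{equation}
Indeed, for $n=1$, symmetrization bounds the left side by $\EE[\cosh(w(\xi_0-\xi_0'))]$, where $\xi_0'$ is an independent copy of $\xi_0$. For general $n$, integrate one variable at a time. In particular,
\begin{equation}\label{abs}
\EE[e^{w|\xi_0|}]\le e^{3vw}\qquad\text{for }0\le w\le\theta_0 .
\end{equation}

\subsection{Construction and coupling}

We use the construction and the tracers of \cite{CRS}. Each particle receives an independent random walk \emph{path}, defined for all times, and an independent uniform \emph{priority}. A live particle that jumps to a site holding live particles of the other type dies together with the one of highest priority, its \emph{partner}. A particle is alive at time $t$ if its death time is larger than $t$. After its death, its path continues without any effect on the system. Let $\mathcal F_t$ be generated by $\xi$, the priorities and the paths up to time $t$. In all the systems considered, no site initially holds both types.

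\begin{lem}\label{lem:tracer}
Consider two finite systems with the same paths and priorities, the second obtained from the first by adding an $A$-particle or removing a $B$-particle. At every time they differ by exactly one particle, which is either an $A$-particle alive only in the second system or a $B$-particle alive only in the first. Its position, called the tracer, is a simple random walk whose jump rate at each time is $\alpha$ or $\beta$.
\end{lem}

\begin{proof}
Let $i$ be the extra particle. It remains the only difference until it dies, with a partner $j$, in the system where it is alive. Suppose that $j$ made the fatal jump and that the site holds other live particles of the type of $i$. In the other system $j$ then kills one of these, which becomes the extra particle. In all other cases $j$ survives in the other system and becomes the extra particle. The stated alternative is preserved, and the exchange takes place within one site. So the tracer moves only when the current extra particle jumps.
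\end{proof}

To build the infinite system, add the particles one at a time. Up to time $t$, the displacement of each tracer has exponential tails, uniformly in the rest of the system. So the expected number of tracers that visit a given finite set before time $t$ is finite, and the evolution in this set eventually stops changing. The same bound shows that the limit does not depend on the order of addition, so it is translation covariant. Lemma \ref{lem:tracer} gives the following properties, for finite systems and then in the limit.

\begin{itemize}
\item[(P1)] Adding $A$-particles or removing $B$-particles does not increase the death time of any remaining $B$-particle.
\item[(P2)] Adding or removing $k$ particles changes the set of live particles by at most $k$ elements at any later time.
\item[(P3)] Given $\xi$, changing $\xi_y$ by one unit changes $\eta_t$ somewhere at distance at least $n$ from $y$ with probability at most $Dt/n^2$.
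\end{itemize}

Since particles die in pairs, translation invariance gives $\EE[\eta_t(0)]=\EE[\xi_0]$, see also \cite[Lemma 2]{CRS}. It also shows that, for $s\le t$, the expected number of $A$-particles that are at a given site at time $s$ and are alive at time $t$ equals $\rho(t)$. For $B$-particles this number is $\rho(t)+\delta$. In particular $\rho$ is nonincreasing.

\subsection{A polynomial bound on the density}

We first need a crude bound. As in \cite{BL}, it comes from counting annihilations in a cube that contains both types.

\begin{lem}\label{lem:poly}
There exists $C$ such that $\rho(t)\le Ct^{-1/5}$ for all $t\ge1$.
\end{lem}

\begin{proof}
Let $Q$ be a cube of side $\ell\ge2$. Let $\zeta_y(x)$ be the absolute change in $\eta_t(x)$ caused by removing the particles that start at $y$. By (P2), $\sum_x\zeta_y(x)\le|\xi_y|$. The Efron--Stein inequality and translation invariance give
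\[
\Var(\eta_t(Q))\le\sum_y\EE[\zeta_y(Q)^2]\le\sum_{x\in Q}\sum_y\EE[|\xi_y|\zeta_y(x)]
=\ell^d\sum_x\EE[|\xi_0|\zeta_0(x)]\le\ell^d\,\EE[\xi_0^2].
\]
Set $m:=\min(\eta_t^+(Q),\eta_t^-(Q))=\eta_t^+(Q)-\max(\eta_t(Q),0)$. Since $\EE[\eta_t(Q)]<0$,
\begin{equation}\label{Em}
\EE[m]\ge\ell^d\rho(t)-C\ell^{d/2}.
\end{equation}

Condition on $\mathcal F_t$, and write $\EE_t$ for the conditional expectation. Choose $m$ live particles of each type in $Q$. For chosen particles $i,j$ of opposite types, let $w_{ij}$ be the time their paths spend together during $[t+\ell^2/2,t+\ell^2]$, and put $W_i=\sum_jw_{ij}$. With $\mu=\ell^{2-d}$, we have
\[
c\mu\le\EE_t[w_{ij}]\le C\mu,\qquad \EE_t[w_{ij}w_{ik}]\le C\mu^2\ \ (j\ne k),\qquad \EE_t[w_{ij}^2]\le C\mu\ell .
\]
The first estimate is the local limit theorem. The second follows from \eqref{heat} after conditioning on the path of $i$. The third follows from the Markov property and $\int_0^{\ell^2}p_{(\alpha+\beta)r}(0)\,dr\le C\ell$.

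Let $M$ be the number of chosen particles that are dead at time $t+\ell^2$. If $w_{ij}>0$, then $i$ or $j$ is among them. Hence
\[
\sum_{\{i,j\}}w_{ij}\le\sum_{i\text{ dead}}W_i\le\Big(M\sum_iW_i^2\Big)^{1/2}.
\]
For $m\ge1$, the Cauchy--Schwarz inequality yields
\[
\EE_t[M]\ge\frac{c\,m^4\mu^2}{m^3\mu^2+m^2\mu\ell}=\frac{c\,m^2}{m+\ell^{d-1}}\ge c\,(m-\ell^{d-1}),
\]
and the resulting bound is trivial for $m=0$. On the other hand $\EE[M]\le2\ell^d(\rho(t)-\rho(t+\ell^2))$. With \eqref{Em}, we obtain
\[
\rho(t+\ell^2)\le(1-c)\rho(t)+C\ell^{-1/2}
\]
for some $c\in(0,1)$. Thus $\rho(k\ell^2)\le(1-c)^k\rho(0)+C\ell^{-1/2}$ for all $k$. Take $\ell=\lfloor t^{2/5}\rfloor$ and $k=\lfloor t^{1/5}\rfloor$.
\end{proof}

\subsection{Exponential moments of weighted sums}

For an integer $L\ge1$, the \emph{$L$-cubes} are the sets $Lx+\{0,\dots,L-1\}^d$, $x\in\ZZ^d$.

\begin{lem}\label{lem:exp}
There exist $c_1,C_1>0$, depending only on $d,\alpha,\beta$, with the following property. Let $f\ge0$ be summable and constant on each $L$-cube, with $\|f\|_\infty\le c_1\theta_0$. Let $Z$ be either $\langle f,\eta_L^+\rangle$ or $\langle f,\eta_L^-\rangle$. Then
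\[
\log\EE\big[e^{\pm(Z-\EE Z)}\big]\le C_1v\big(\|f\|_2^2+L^{-1/2}\|f\|_1\big).
\]
\end{lem}

\begin{proof}
We treat $\eta_L^+$, the other case being identical, and we take $c_1\le1/4$. Let $f_Q$ be the value of $f$ on the $L$-cube $Q$. Call a particle a \emph{resident} of $Q$ if its path stays in $Q$ during $[0,L]$. Let $J_Q$ be the number of particles whose path meets both $Q$ and its complement during $[0,L]$. Let $n_Q$ be the number of $A$-particles alive at time $L$ in the system made of the residents of $Q$ alone. The variables $n_Q$ are independent.

In the full system, the residents of $Q$ evolve as a finite system from which a particle is deleted whenever it annihilates with a nonresident. (If the resident is the one that jumps, regard it as deleted just before the jump.) There are at most $J_Q$ deletions, and at most $J_Q$ nonresidents are in $Q$ at time $L$. Applying (P2) at each deletion, we get
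\begin{equation}\label{block}
|\eta_L^+(Q)-n_Q|\le2J_Q .
\end{equation}

Given $\xi$, the variable $n_Q$ is a function of $\sum_{x\in Q}|\xi_x|$ independent pairs (path, priority). By (P2), each pair affects it by at most $2$. The bounded differences inequality gives $\EE[e^{\theta n_Q}|\xi]\le e^{\psi}$, where
\[
\psi=\theta\,\EE[n_Q|\xi]+\frac{\theta^2}2\sum_{x\in Q}|\xi_x| .
\]
For $|\theta|\le\theta_0/2$, this function is $2|\theta|$-Lipschitz in each $\xi_x$, again by (P2). So \eqref{lip} gives
\begin{equation}\label{nQ}
\EE\big[e^{\theta(n_Q-\EE n_Q)}\big]\le e^{9v\theta^2L^d}\qquad\text{for }|\theta|\le\theta_0/2 .
\end{equation}

It remains to bound $J:=\sum_Qf_QJ_Q$. Consider a path on $[0,L]$ of either rate. Its contribution $R$ to $J$ is zero if it stays in one cube, and otherwise is the sum of $f_Q$ over the cubes it visits. If the path makes $n$ jumps, it visits at most $V:=3^d(1+n/L)$ cubes. Every exponential moment of $V$ is bounded uniformly in $L$. The maximal displacement $U$ of the path satisfies $\EE[U^2]\le CL$.

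Fix the increments of the path and let its starting point $x$ vary. In each cube, at most $2dUL^{d-1}$ starting points make the path leave that cube. By periodicity,
\[
\sum_xR\le 2dUL^{d-1}V\sum_Qf_Q=2dUVL^{-1}\|f\|_1 .
\]
Let $w(x)$ be the sum, over the two rates, of $\EE_x[e^{4R}-1]$. Since $R\le V\|f\|_\infty$ and $e^{4R}-1\le4Re^{4V}$, we obtain
\[
\|w\|_\infty\le C\|f\|_\infty,\qquad \|w\|_1\le CL^{-1/2}\|f\|_1 .
\]
Choose $c_1$ so that $\|w\|_\infty\le\theta_0$. Then \eqref{abs} gives
\begin{equation}\label{J}
4\,\EE[J]\le\log\EE[e^{4J}]\le\sum_x\log\EE[e^{w(x)|\xi_x|}]\le CvL^{-1/2}\|f\|_1 .
\end{equation}
By \eqref{block} and the Cauchy--Schwarz inequality,
\[
\EE\big[e^{\pm(Z-\EE Z)}\big]\le e^{2\EE[J]}\;\EE[e^{4J}]^{1/2}\prod_Q\EE\big[e^{\pm2f_Q(n_Q-\EE n_Q)}\big]^{1/2}.
\]
The lemma follows from \eqref{nQ} and \eqref{J}.
\end{proof}

\subsection{Time reversal and comparison of capacities}

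For a countable set $F\subset[0,\infty)\times\ZZ^d$, define
\[
\Cp_\alpha(F):=\sum_x\PP\big[(r,X_r)\in F\text{ for some }r\,\big|\,X_0=x\big],
\]
and define $\Cp_\beta(F)$ in the same way with $Y$. The next lemma is the step that handles unequal rates. In the continuum, such a comparison follows from Pierre's description of parabolic capacity \cite{Pierre}. We give a direct proof.

\begin{lem}\label{lem:cap}
With $\kappa:=\max(\alpha/\beta,\beta/\alpha)$, we have $\Cp_\alpha(F)\le\kappa\Cp_\beta(F)$.
\end{lem}

\begin{proof}
By monotone convergence we may take $F=\bigcup_{i=1}^n\{t_i\}\times F_i$ finite and nonempty, with $t_1<\dots<t_n$. Let $u_r(x)$ be the probability that a walk of rate $\beta$, run forward in time from $(r,x)$, hits $F$. Let $\hat u_r(x)$ be the probability that a walk of rate $\alpha$, run backward in time from $(r,x)$, hits $F$. A hit at time $r$ counts in both cases. Away from the $t_i$,
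\[
\partial_ru=-\beta\Delta u,\qquad\partial_r\hat u=\alpha\Delta\hat u .
\]
At time $t_i$ both functions equal $1$ on $F_i$, and they are continuous in time at the other sites. Put
\[
e_i=\sum_{x\in F_i}(1-u_{t_i+}(x)),\qquad\hat e_i=\sum_{x\in F_i}(1-\hat u_{t_i-}(x)).
\]
The heat equation conserves mass, so $\sum_ie_i=\|u_0\|_1=\Cp_\beta(F)$ and $\sum_i\hat e_i=\|\hat u_{t_n}\|_1$. The process $(X_{t_n-r}-X_{t_n})_{r\le t_n}$ has the law of $(X_r-X_0)_{r\le t_n}$. Summing over starting points gives $\|\hat u_{t_n}\|_1=\Cp_\alpha(F)$.

Let $\mathcal D(f,f')=-\langle f,\Delta f'\rangle$. The pairing $\langle u_r,\hat u_r\rangle$ vanishes before $t_1$ and after $t_n$. Across $t_i$ it increases by $\hat e_i-e_i$, and elsewhere its derivative is $(\beta-\alpha)\mathcal D(u_r,\hat u_r)$. Hence
\[
\Cp_\alpha(F)-\Cp_\beta(F)=(\alpha-\beta)\int_{t_1}^{t_n}\mathcal D(u_r,\hat u_r)\,dr .
\]
The quantity $\|\hat u_r\|_2^2$ starts from $0$, increases by at most $2\hat e_i$ at $t_i$, and decreases at rate $2\alpha\mathcal D(\hat u_r,\hat u_r)$ elsewhere. So $\alpha\int\mathcal D(\hat u_r,\hat u_r)\,dr\le\Cp_\alpha(F)$. The same argument backward in time gives $\beta\int\mathcal D(u_r,u_r)\,dr\le\Cp_\beta(F)$. By the Cauchy--Schwarz inequality, $y:=(\Cp_\alpha(F)/\Cp_\beta(F))^{1/2}$ satisfies
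\[
y-\frac1y\le\frac{|\alpha-\beta|}{\sqrt{\alpha\beta}}=\sqrt\kappa-\frac1{\sqrt\kappa}.
\]
Therefore $y\le\sqrt\kappa$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:line}}\label{sec:proof}

Until Section \ref{sec:line} we assume that $d\ge2$. For large $T$ we set
\[
g:=g(T),\qquad a_T:=\frac T{\sqrt{\log T}},\qquad L:=\lfloor T^{1/(20d)}\rfloor,\qquad\epsilon_T:=g\,a_T^{-d/2}.
\]
Then $\epsilon_T\to0$, $g(a_T)=o(g)$ and $g(T-a_T)\sim g$.

\subsection{Reduction to exponential functionals}

Let $S$ be a walk of rate $\alpha$ started at $0$, independent of the particle system. For a compact interval $I$, set
\[
\Gamma_I:=\sum_x\PP\big[Y_r=S_r\text{ for some }r\in I\,\big|\,S,\ Y_0=x\big]=\EE\big[\#\{S_r-Y_r:r\in I\}\,\big|\,S\big],
\]
where $Y$ is independent of $S$. This variable depends only on the increments of $S$ over $I$. As a function of the right endpoint of $I$, it starts from $1$, is nondecreasing and right-continuous, and has jumps of size at most $1$. Given $S$, the number of Poisson traps that meet $S$ is a Poisson variable, so
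\begin{equation}\label{Pi}
\Pi(T)=\EE\big[e^{-\delta\Gamma_{[0,T]}}\big],\qquad\Pi(T-a_T)=\EE\big[e^{-\delta\Gamma_{[a_T,T]}}\big].
\end{equation}

We introduce two persistence events:
\begin{align*}
\mathcal E_T&:=\Big\{\min_{r\le T}\eta_r(S_r)\ge0\Big\},\\
\mathcal G_I&:=\{\text{for all }r\in I,\text{ each $B$-particle with path at $S_r$ at time $r$ died strictly before }r\}.
\end{align*}
Let $\PP^0$ be the law under which the origin is initially empty and the other sites are unchanged.

\begin{lem}\label{lem:pers}
We have $q\,\PP^0[\mathcal G_{[0,T]}]\le\rho(T)\le\EE[\xi_0^+\ind_{\mathcal E_T}]$.
\end{lem}

\begin{proof}
Recall that $\rho(T)$ is the expected number of $A$-particles from the origin that are alive at time $T$. On $\{\xi_0\ge j\}$, let $S$ be the path of the $j$-th one. If this particle survives, no live $B$-particle is ever at its position during $[0,T]$, and removing it changes nothing for the others up to time $T$. Replace it by an $A$-particle with a new independent path and priority. The resulting system is independent of $S$ and satisfies $\mathcal E_T$ by (P1). Summing over $j$ gives the upper bound.

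Now take $j=1$. If $\mathcal G_{[0,T]}$ holds once the origin is emptied, it holds in the full system by (P1). The particle with path $S$ then has no possible partner up to time $T$. This gives the lower bound.
\end{proof}

We now freeze $S$ and fix a time $T'\in[a_T,T]$. For $r\le T'$, define
\begin{align*}
u_r(x)&:=\PP\big[Y_t=S_t\text{ for some }t\in[\max(r,a_T),T']\,\big|\,S,\ Y_r=x\big],\\
h(x)&:=\EE\Big[\sup_{L\le r\le T'}u_r(X_r)\,\Big|\,S,\ X_L=x\Big],
\end{align*}
where $X$ is independent of $S$. We write $\Gamma:=\Gamma_{[a_T,T']}$.

Consider the $B$-particles alive at time $L$. Let $N$ be the number of those whose path meets $S$ during $[a_T,T']$. Let $N^\dagger$ be the number of those for which such a meeting occurs at or after their death time. Then
\begin{equation}\label{key}
N=N^\dagger\qquad\text{on }\mathcal E_T .
\end{equation}
Each of these numbers is controlled by a weighted sum of the scenery $\eta_L$.

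\begin{lem}\label{lem:func}
For every $\theta>0$,
\begin{equation}\label{f1}
\EE[e^{-\theta N}|S]\le\EE\big[\exp\big(-(1-e^{-\theta})\langle u_L,\eta_L^-\rangle\big)\,\big|\,S\big].
\end{equation}
If moreover $h$ is summable and $e^\theta\|h\|_\infty\le\theta_0/2$, then
\begin{equation}\label{f2}
\EE[e^{\theta N^\dagger}|S]\le\EE\big[\exp\big(e^\theta\langle h,\eta_L^+\rangle\big)\,\big|\,S\big].
\end{equation}
\end{lem}

\begin{proof}
Given $S$ and $\mathcal F_L$, a live $B$-particle at $x$ is counted in $N$ with probability $u_L(x)$, independently of the others. This gives \eqref{f1}.

For \eqref{f2}, consider first a finite system. Let $\mathcal H$ be generated by $S$, $\xi$, the priorities, the whole paths $X^i$ of the $A$-particles, and the paths of the $B$-particles up to their death times. Dead particles have no effect. By the strong Markov property, the continuations of the $B$-paths after death are therefore independent walks of rate $\beta$ given $\mathcal H$.

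A $B$-particle that dies at time $\tau\in(L,T']$ with partner $i$ is thus counted in $N^\dagger$ with conditional probability $u_\tau(X^i_\tau)$. Distinct $B$-particles have distinct partners, and these partners are alive at time $L$. Hence
\[
\EE[e^{\theta N^\dagger}|\mathcal H]\le\prod_{i}\Big(1+e^\theta\sup_{L\le r\le T'}u_r(X^i_r)\Big),
\]
where $i$ runs over all the $A$-particles alive at time $L$. The death times no longer appear on the right side. Given $S$ and $\mathcal F_L$, its factors are independent, with means $1+e^\theta h(X_L^i)$. This proves \eqref{f2} for finite systems.

Along the finite approximations, the history of each particle up to time $T$ is eventually constant. We use Fatou's lemma on the left side of \eqref{f2} and dominated convergence on the right side. A dominating variable is $\exp(e^\theta\sum_ih(X^i_L))$, where the sum is over all $A$-particles, dead or alive. Its expectation is at most $\prod_x\EE[e^{w(x)|\xi_x|}]$ with $w=2e^\theta p_{\alpha L}*h$, which is finite by \eqref{abs}.
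\end{proof}

\subsection{Estimates on the weights}

To apply Lemma \ref{lem:exp}, we need weights that are small and constant on $L$-cubes. On each $L$-cube, let $\underline u$ be the minimum of $u_L$ and let $\bar h$ be the maximum of $h$.

\begin{lem}\label{lem:weights}
Fix $K\ge1$. Suppose that $S$ makes at most $T^2$ jumps during $[0,T]$ and that $\Gamma\le Kg+1$. Then, as $T\to\infty$, uniformly in such $S$ and $T'$,
\begin{gather}
\|u_L\|_\infty=o(1),\qquad\|\underline u\|_1=\Gamma-o(g),\qquad\|\underline u\|_2^2=o(g),\label{wu}\\
\|\bar h\|_\infty=o(1),\qquad\|\bar h\|_1=O(g\log T),\qquad\|\bar h\|_2^2=o(g).\label{wh}
\end{gather}
The estimates \eqref{wu} do not require the bound on the number of jumps.
\end{lem}

\begin{proof}
Constants may depend on $K$. For $r\le a_T$ we have $u_r=p_{\beta(a_T-r)}*u_{a_T}$ and $\|u_r\|_1=\Gamma$. By \eqref{heat},
\begin{equation}\label{ur}
\|u_r\|_\infty\le C\epsilon_T,\qquad\|\nabla u_r\|_1\le Cg\,a_T^{-1/2}\qquad\text{for }r\le a_T/2 .
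\end{equation}
Replacing a function $f$ by its minimum or its maximum on each $L$-cube changes it by at most $L^d\|\nabla f\|_1$ in $\ell^1$ norm. Since $L^d\le T^{1/20}$, this proves \eqref{wu}.

For $z\in(0,1)$, let $F_z$ be the set of $(r,x)$ such that $u_r(x)>z$, where $r\in[0,T']$ is rational or equal to $T'$. The process $u_r(Y_r)$ is a nonnegative supermartingale, so $\Cp_\beta(F_z)\le\|u_0\|_1/z=\Gamma/z$. The functions $r\mapsto u_r(x)$ are right-continuous, and counting measure is invariant for $X$. Lemma \ref{lem:cap} therefore gives, for every $s\le T'$,
\begin{equation}\label{weak}
\sum_x\PP\Big[\sup_{s\le r\le T'}u_r(X_r)>z\,\Big|\,S,\ X_s=x\Big]\le\Cp_\alpha(F_z)\le\frac{\kappa\Gamma}z .
\end{equation}
Let $h_z(x)$ be the summand for $s=L$, so that $h=\int_0^1h_z\,dz$. We claim that
\begin{equation}\label{hz}
\|h_z\|_1\le Cg/z,\qquad\|h_z\|_\infty\le C\min(1,\epsilon_T/z).
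\end{equation}
The first bound is \eqref{weak}. For the second, we may assume that $z$ exceeds the bound $C\epsilon_T$ of \eqref{ur}. The level $z$ can then be passed only after time $a_T/2$. Apply the Markov property at that time, the bound $\|p_{\alpha(a_T/2-L)}\|_\infty\le Ca_T^{-d/2}$, and \eqref{weak} with $s=a_T/2$. This proves \eqref{hz}.

Integrating \eqref{hz} gives $\|\bar h\|_\infty=\|h\|_\infty=o(1)$. By Minkowski's inequality and dominated convergence,
\begin{equation}\label{h2}
\|h\|_2\le C\sqrt g\int_0^1z^{-1/2}\min(1,\epsilon_T/z)^{1/2}\,dz=o(\sqrt g).
\end{equation}
If $|x|_\infty\ge4T^2$, a path that starts at $x$ and meets $S$ must make at least $|x|_\infty/2$ jumps. Poisson tail bounds for the two walks in the definition of $h$ then give $h(x)\le2e^{-|x|_\infty}$ for large $T$. For the remaining $O(T^{2d})$ sites we use $h\le T^{-2d}+\int_{T^{-2d}}^1h_z\,dz$. Thus
\begin{equation}\label{h1}
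\|h\|_1\le Cg\log T .
\end{equation}

It remains to compare $\bar h$ with $h$. Set $b=T^{1/4}$, and define $\tilde h\le h$ by restricting the supremum to $[L+b,T']$. This function is the convolution of $p_{\alpha b}$ with a nonnegative function, so $\|\nabla\tilde h\|_1\le Cb^{-1/2}\|h\|_1$. The difference $h(x)-\tilde h(x)$ is at most the expected total variation of $r\mapsto u_r(X_r)$ on $[L,L+b]$. On this interval $\partial_ru=-\beta\Delta u$. Summing over $x$ and using \eqref{ur}, we find
\[
\|h-\tilde h\|_1\le C\int_L^{L+b}\|\nabla u_r\|_1\,dr\le Cg\,b\,a_T^{-1/2}.
\]
Consequently
\[
\|\bar h-h\|_2^2\le\|\bar h-h\|_1\le L^d\|\nabla h\|_1\le Cg\,T^{1/20}\big(T^{-1/8}\log T+T^{1/4}a_T^{-1/2}\big)=o(g).
\]
With \eqref{h2} and \eqref{h1}, this proves \eqref{wh}.
\end{proof}

\subsection{The upper bound in Theorem \ref{thm:main}}

Fix $K\ge1$ with $\delta K>\lambda$, and suppose that $S$ makes at most $T^2$ jumps during $[0,T]$. Let $T'$ be the first $t\in[a_T,T]$ such that $\Gamma_{[a_T,t]}\ge Kg$, with $T'=T$ if there is none. Then
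\[
\min(\Gamma_{[a_T,T]},Kg)\le\Gamma\le Kg+1,
\]
so Lemma \ref{lem:weights} applies. All error terms below are uniform in $S$.

Fix $\theta>0$. We combine \eqref{f1} with Lemma \ref{lem:exp} for $f=(1-e^{-\theta})\underline u$. Since $\EE[\eta_L^-(0)]\ge\delta$, the estimates \eqref{wu} give
\begin{equation}\label{LN}
\log\EE[e^{-\theta N}|S]\le-(1-e^{-\theta})\delta\Gamma+o(g).
\end{equation}
Next we combine \eqref{f2} with Lemma \ref{lem:exp} for $f=e^\theta\bar h$. By \eqref{wh} and Lemma \ref{lem:poly},
\begin{equation}\label{LG}
\log\EE[e^{\theta N^\dagger}|S]\le C_\theta\big((\rho(L)+L^{-1/2})\|\bar h\|_1+\|\bar h\|_2^2\big)=o(g).
\end{equation}

Let $\varepsilon>0$. By \eqref{key}, the event $\mathcal E_T$ implies that $N\le\varepsilon g$ or $N^\dagger\ge\varepsilon g$. Apply Markov's inequality, using \eqref{LN} with $\theta=\varepsilon^{-1/2}$ and \eqref{LG} with $\theta=\delta K/\varepsilon$. This gives
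\[
\PP[\mathcal E_T|S]\le\exp\big(\sqrt\varepsilon\,g-(1-e^{-1/\sqrt\varepsilon})\delta\Gamma+o(g)\big)+\exp\big(-\delta Kg+o(g)\big).
\]
As $\varepsilon$ is arbitrary,
\[
\PP[\mathcal E_T|S]\le\exp\big(-\delta\min(\Gamma_{[a_T,T]},Kg)+o(g)\big).
\]
For large $T$, the walk $S$ makes more than $T^2$ jumps with probability at most $e^{-T^2}$. Averaging over $S$ and using \eqref{Pi} and \eqref{trap}, we obtain
\[
\PP[\mathcal E_T]\le e^{o(g)}\big(\Pi(T-a_T)+e^{-\delta Kg}\big)+e^{-T^2}=e^{-\lambda g+o(g)}.
\]
Finally, Lemma \ref{lem:pers} and \eqref{hyp} give
\[
\rho(T)\le T^2\,\PP[\mathcal E_T]+\EE[\xi_0\ind_{\{\xi_0>T^2\}}]\le e^{-\lambda g+o(g)}.
\]

\subsection{The lower bound in Theorem \ref{thm:main}}

We first remove the window $[0,a_T]$. The following inequality plays a role similar to that of the conditional association used in \cite{GP}:
\begin{equation}\label{assoc}
\PP^0[\mathcal G_{[0,T]}|S]\ge\exp\Big(-\frac vq\,\Gamma_{[0,a_T]}\Big)\,\PP^0[\mathcal G_{[a_T,T]}|S].
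\end{equation}
To prove it, fix $S$. The data at a site $y\ne0$ consist of $\xi_y$ and of the paths and priorities of the particles that start there. Call $y$ \emph{bad} if one of its $B$-particles has a path that meets $S$ during $[0,a_T]$. Let $b_y$ be the probability of this event. Then $\sum_yb_y\le v\Gamma_{[0,a_T]}$.

Replace the data at each bad site by an independent copy conditioned on $\xi_y>0$. The new system satisfies $\mathcal G_{[0,a_T]}$. By (P1), it satisfies $\mathcal G_{[a_T,T]}$ whenever the old one does. The new data are independent over sites, and at $y$ their density with respect to the original law is at most $1+b_y/q$. Hence
\[
\PP^0[\mathcal G_{[a_T,T]}|S]\le\prod_y(1+b_y/q)\;\PP^0[\mathcal G_{[0,T]}|S],
\]
which implies \eqref{assoc}.

Now take $T'=T$ and $K$ as above, and suppose that $\Gamma=\Gamma_{[a_T,T]}\le Kg$. The event $\{N=0\}$ implies $\mathcal G_{[a_T,T]}$. By (P2) and Lemma \ref{lem:poly},
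\[
\EE^0[\langle u_L,\eta_L^-\rangle|S]\le(\delta+\rho(L))\Gamma+\EE|\xi_0|=\delta\Gamma+o(g).
\]
Since $\|u_L\|_\infty=o(1)$ by \eqref{wu}, Jensen's inequality gives, uniformly in such $S$,
\[
\PP^0[\mathcal G_{[a_T,T]}|S]\ge\EE^0\big[\exp\langle\log(1-u_L),\eta_L^-\rangle\,\big|\,S\big]\ge e^{-\delta\Gamma-o(g)}.
\]
The variables $\Gamma_{[0,a_T]}$ and $\Gamma_{[a_T,T]}$ are independent. From Lemma \ref{lem:pers}, \eqref{assoc} and \eqref{Pi} we deduce that
\[
\rho(T)\ge e^{-o(g)}\;\EE\Big[\exp\Big(-\frac vq\,\Gamma_{[0,a_T]}\Big)\Big]\,\big(\Pi(T-a_T)-e^{-\delta Kg}\big).
\]
The mean of $\Gamma_{[0,a_T]}$ is the expected range at time $a_T$ of a walk of rate $\alpha+\beta$, which is $O(g(a_T))=o(g)$. By Jensen's inequality, the expectation above is $e^{-o(g)}$. Since $\delta K>\lambda$, \eqref{trap} gives $\rho(T)\ge e^{-\lambda g-o(g)}$. This completes the proof of Theorem \ref{thm:main}. \qed

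\subsection{Proof of Theorem \ref{thm:line}}\label{sec:line}

Here $d=1$, and the constants $c,c_2,C$ depend only on $\alpha$ and $\beta$.

\medskip
\noindent\emph{Upper bound.}
Let $L$ be a large integer, to be chosen independently of $T$. Since $\rho$ is nonincreasing, it suffices to consider $T=L+\ell^2$, where $\ell$ is a large multiple of $L$. Among the particles alive at time $L$, and looking at their paths during $[L,T]$, we count:
\begin{itemize}
\item the number $N_+$ of $B$-particles whose path starts in $[0,\ell)$, stays in $[-2\ell,2\ell]$ and ends in $(-\infty,0]$;
\item the number $N_-$ of $B$-particles whose path starts in $[-\ell,0)$, stays in $[-2\ell,2\ell]$ and ends in $[0,\infty)$;
\item the number $N_A$ of $A$-particles whose path visits $[-2\ell,2\ell]$.
\end{itemize}

Suppose that an $A$-particle is at the origin at time $L$ and is alive at time $T$. If it ends in $[0,\infty)$, its path meets every path counted in $N_+$. Each of these $B$-particles must then die by time $T$, with a partner counted in $N_A$. If it ends in $(-\infty,0]$, the same holds for $N_-$. Therefore
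\begin{equation}\label{line1}
\rho(T)\le\EE[\eta_L^+(0)^2]^{1/2}\;\PP[\min(N_+,N_-)\le N_A]^{1/2}.
\end{equation}

Given $\mathcal F_L$, each of the three numbers is a sum of independent indicators. By the invariance principle, a live $B$-particle in the relevant starting interval is counted with probability at least some $c_2>0$. A live $A$-particle at $x$ is counted with probability at most $f(x):=Ce^{-|\lfloor x/\ell\rfloor|}$. The function $f$ is constant on $L$-cubes, and $\|f\|_1+\|f\|_2^2\le C\ell$. For $0<\theta\le c\theta_0$, Lemma \ref{lem:exp} gives
\begin{align*}
\log\EE[e^{-\theta N_\pm}]&\le-\tfrac12c_2\theta\delta\ell+Cv(\theta^2+\theta L^{-1/2})\ell,\\
\log\EE[e^{\theta N_A}]&\le C\theta\rho(L)\ell+Cv(\theta^2+\theta L^{-1/2})\ell .
\end{align*}
Take $\theta=c\min(\delta/v,\theta_0)$ with $c$ small, and then take $L$ large, using Lemma \ref{lem:poly}. The sum of the two right sides is then at most $-c_2\theta\delta\ell/4$. Since
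\[
\PP[N_\pm\le N_A]^2\le\EE[e^{-\theta N_\pm}]\,\EE[e^{\theta N_A}],
\]
we conclude from \eqref{line1} that
\begin{equation}\label{line2}
\limsup_{T\to\infty}T^{-1/2}\log\rho(T)\le-c\,\delta\min(\delta/v,\theta_0).
\end{equation}
In the Poisson and Bernoulli cases, $\delta\min(\delta/v,\theta_0)=\delta^2/(r_A+r_B)\ge\phi/2$.

\medskip
\noindent\emph{Lower bound.}
Let $n=\lceil T^{1/3}\rceil$. The first particle from the origin is an $A$-particle alive at time $T$ if $\xi_x>0$ for all $|x|\le n$, its path stays in $[-n,n]$, and no $B$-path enters $[-n,n]$ up to time $T$. Put $\pi_k=\PP[\max_{r\le T}Y_r<k\,|\,Y_0=0]$. Independence and Jensen's inequality give
\[
\rho(T)\ge q^{2n+1}e^{-CT/n^2}\prod_{k\ge1}\pi_k^{2\EE[\xi_0^-]}.
\]
The reflection principle gives $\pi_k\ge c\min(1,k/\sqrt T)$, and Doob's inequality gives $1-\pi_k\le\beta T/k^2$. So $-\sum_k\log\pi_k\le C\sqrt T$, and
\begin{equation}\label{line3}
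\liminf_{T\to\infty}T^{-1/2}\log\rho(T)\ge-C\,\EE[\xi_0^-].
\end{equation}
With \eqref{line2}, this proves the first assertion of the theorem. It also proves the second when $r_A\le r_B/2$, because then $\EE[\xi_0^-]\le r_B\le4\phi$.

There remain the Poisson and Bernoulli cases with $r_A>r_B/2$. Put $\ell=\lceil\sqrt{DT}\rceil$ and $Q=[-\ell,\ell]$. Let $\PP'$ be the law obtained by exchanging $r_A$ and $r_B$ at the sites of $[-5\ell,5\ell]$. In both cases,
\[
\frac{d\PP'}{d\PP}=(r_B/r_A)^{\Sigma},\qquad\Sigma:=\sum_{|x|\le5\ell}\xi_x .
\]
If the exchange were made at every site, the mean of $\eta_T(Q)$ would be $\delta(2\ell+1)$. We pass from that system to $\PP'$ by lowering each $\xi_x$ with $|x|>5\ell$ by a nonnegative random amount of mean $2\delta$. Doing this one unit at a time in the finite approximations, and using (P2) and (P3), we get
\[
\EE'[\eta_T^+(Q)]\ge\EE'[\eta_T(Q)]\ge\delta(2\ell+1)-2\delta\sum_{|x|>5\ell}\frac{DT}{(|x|-\ell)^2}\ge\delta\ell .
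\]
Comparison with walks that do not annihilate gives $\EE'[\eta_T^+(Q)^2]=O(\ell^2)$. Hence $\PP'[\eta_T^+(Q)\ge1]\ge c'$ for some $c'>0$ independent of $T$. By the law of large numbers, $\PP'[\Sigma>11\delta\ell]\to0$. For large $T$, it follows that
\[
(2\ell+1)\rho(T)\ge\PP[\eta_T^+(Q)\ge1]\ge\frac{c'}2\,(r_B/r_A)^{-11\delta\ell}.
\]
Since $\delta\log(r_B/r_A)\le\delta^2/r_A\le2\phi$, the proof is complete. \qed

\end{document}
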